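\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\jet}{Jet}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\Aff}{\mathbb A}

\begin{document}

\title[Hasse-Schmidt jet spaces and Krull's theorem]{Hasse-Schmidt jet spaces\\ and the Krull intersection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Moosa and Scanlon that a generalised Hasse-Schmidt variety over a rich field can be recovered from its jet spaces at a point of its good locus.
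The required jets are obtained by solving the linear equations that a tuple of functions satisfies modulo a power of the maximal ideal, so that no structure theory of jet spaces is needed.
The argument applies at every point whose local ring satisfies the conclusion of Krull's intersection theorem.
An example shows that some condition on the point is necessary, answering a question of Moosa and Scanlon.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The iterative Hasse-Schmidt fields of Moosa and Scanlon~\cite{MS} provide a common setting for differential and difference algebraic geometry.
A variety in this setting is a tower $\underline Z=(Z_n)$ of algebraic varieties, in which $Z_n$ records the equations of order at most $n$.
The main theorem of~\cite{MS}, Theorem~4.8 there, says that over a rich field an irreducible, dominant and separable tower can be recovered from its Hasse-Schmidt jet spaces at any point of its ``good locus''.
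In this paper we give a short proof of that theorem, starting from the definitions.

The idea is easiest to see over a differentially closed field $k$ of characteristic zero.
Let $a$ be a point of an irreducible differential variety $Z$, and let $\m$ be the ideal of germs of differential regular functions on $Z$ that vanish at $a$.
Given $f_1,\dots,f_d\in\m$, collect all the homogeneous linear differential equations over $k$ that this tuple satisfies \emph{modulo $\m^{m+1}$}.
By the Leibniz rule the derivation preserves $\m^{m+1}$, so the collection already contains the derivative of each of its members.
If $f_1\notin\m^{m+1}$, it therefore has a solution $c\in k^d$ with $c_1\neq0$.
When the $f_i$ come from a basis for the ambient functions vanishing at $a$, truncated at degree $m$, the assignment $f_i\mapsto c_i$ is a differential jet of $Z$.
It cannot be a jet of any variety on which $f_1$ vanishes.
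So the jets detect every function outside $\bigcap_s\m^s$, and it only remains to know that this intersection is zero.

The same argument works for any iterative Hasse-Schmidt system.
Section~\ref{sec-def} recalls the definitions.
In Section~\ref{sec-local} we realise the local ring of $\underline Z$ as a ring of germs of $k$-valued functions.
The operators act on the values, so every identity we need is inherited from $k$.
The theorem is deduced in Section~\ref{sec-main}.

The only earlier proof in this generality of which we are aware is the original one.
It shows that each $\nabla_r\underline Z$ is a Hasse-Schmidt subvariety, that its jet spaces are Hasse-Schmidt subschemes, that their fibres are irreducible Hasse-Schmidt subvarieties, and that these fibres are dominant at good points (3.16, 4.1, 4.3, 4.4 and 4.7 of~\cite{MS}).
This rests in turn on the compatibility of the interpolating map with morphisms, projections and iteration (Proposition~6.4 of~\cite{MSjet}).
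None of these statements is used or reproved here.
We apply richness instead to a tower of linear subspaces which are all images of one vector space, and for such a tower irreducibility and dominance are automatic.

Several ingredients are taken from earlier work.
Pillay and Ziegler~\cite[\S3]{PZ} introduced the action of the derivation on $\m/\m^{m+1}$, and the solution of the resulting linear equations, as the way to construct jets of finite-dimensional differential varieties; see~\cite[\S2]{LS} for several derivations.
The use of richness to produce jets, and of Krull's theorem to compare varieties, is as in~\cite{MS}.
Our Lemma~\ref{interp}, which unwinds a definition, is a co-ordinate form of one direction of Proposition~4.13 there.
Moosa and Scanlon also consider the differential dual of $\m/\m^{m+1}$, at the start of their Section~4.
They reject it as a \emph{definition} of the jet space, in part because $\bigcap_s\m^s$ can be nonzero, as an example of Cassidy shows.
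We keep their definition, and use $\m/\m^{m+1}$ only as a source of jets.

The proof gives somewhat more than the original statement.
It detects inclusions as well as equalities, and puts no hypothesis on the larger variety.
Of the three conditions defining the good locus it uses only one, and that only to ensure $\bigcap_s\m^s=0$.
The appendix shows that this remaining condition cannot simply be omitted, which answers Question~4.9 of~\cite{MS} in the negative.

\section{Hasse-Schmidt fields, varieties and jets}
\label{sec-def}

\noindent
The definitions in this section are those of~\cite{MS}.
Rings are commutative, schemes are separated, and a \emph{variety} is a reduced scheme of finite type over a field.

\subsection{Operators}
An \emph{iterative Hasse-Schmidt system} $\underline\D$ over a ring $A$ consists of finite free $A$-algebras $\D_n(A)$ with chosen bases, starting with $\D_0(A)=A$, and of algebra homomorphisms\footnote{In~\cite{MS} these are introduced as morphisms of ring schemes, their linearity being understood. See Remark~2.3 there. Moreover, Proposition~2.21(a),(b) there, applied to the tangent bundle of the affine line, says that each of them is its own differential.}
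$$\pi:\D_{n+1}(A)\to\D_n(A),\qquad \Delta_{(r,n)}:\D_{r+n}(A)\to\D_r\big(\D_n(A)\big),$$
where $\D_n(R):=R\otimes_A\D_n(A)$ and $\Delta_{(r,0)}=\Delta_{(0,n)}=\id$.
These are subject to further axioms~\cite[2.2 and 2.17]{MS} that we will not need to invoke.
An \emph{iterative $\underline\D$-field} is a field $k$ over $A$ with $A$-algebra homomorphisms $E_n:k\to\D_n(k)$ satisfying
\begin{equation}
\label{axioms}
E_0=\id,\qquad \pi\circ E_{n+1}=E_n,\qquad \Delta_{(r,n)}\circ E_{r+n}=\D_r(E_n)\circ E_r.
\end{equation}
We fix such a field $(k,E)$.
Index the basis of $\D_n(A)$ by a set $\Theta_n$, and regard each index as an operator on $k$ by writing
$$E_n(c)=\sum_{\partial\in\Theta_n}\partial(c)\,e_\partial.$$
As $E_n$ is a ring homomorphism, each $\partial\in\Theta_n$ is additive and obeys a \emph{product rule}: $\partial(cc')$ is a fixed $k$-linear combination of the products $\partial'(c)\partial''(c')$ with $\partial',\partial''\in\Theta_n$.

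\subsection{Prolongations}
The $n$th \emph{prolongation} of a $k$-scheme $Y$ is defined by
$$\tau_nY(R)=Y\big(\D_n(R)\big)$$
for $k$-algebras $R$, where $k$ acts on $\D_n(R)$ through $E_n$.
As in~\cite{MS}, the prolongations under discussion are assumed to exist, which they do for quasi-projective $Y$.
Being a base change followed by a Weil restriction, $\tau_n$ preserves open immersions, closed immersions, and the property of being locally of finite type~\cite[\S7.6]{BLR}.
The homomorphisms $E_n$, $\pi$ and $\Delta_{(r,n)}$ induce
$$\nabla_n:Y(k)\to\tau_nY(k),\qquad \hat\pi:\tau_{n+1}Y\to\tau_nY,\qquad \hat\Delta_{(r,n)}:\tau_{r+n}Y\to\tau_n\tau_rY,$$
and~(\ref{axioms}) gives $\hat\pi\circ\nabla_{n+1}=\nabla_n$ and $\hat\Delta_{(r,n)}\circ\nabla_{r+n}=\nabla_n\circ\nabla_r$.

For example, $\tau_n\Aff^d(R)=\D_n(R)^d$.
So $\tau_n\Aff^d$ is an affine space, $\nabla_nc$ is the tuple $(\partial c_i:\partial\in\Theta_n,\ i\leq d)$, and in this case $\hat\pi$ and $\hat\Delta_{(r,n)}$ are linear.

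If $g$ is a regular function on an open set $U\subseteq Y$, we write $g^\partial$, for $\partial\in\Theta_n$, for the components of $\tau_n(g):\tau_nU\to\tau_n\Aff^1$.
Thus $g^\partial(\nabla_nb)=\partial\big(g(b)\big)$ for $b\in U(k)$.
Applying this to a function $g$ on an open set $U\subseteq\tau_rY$, we obtain
\begin{equation}
\label{chain}
\partial\big(g(\nabla_rb)\big)=\big(g^\partial\circ\hat\Delta_{(r,n)}\big)(\nabla_{r+n}b)
\end{equation}
for all $\partial\in\Theta_n$ and all $b\in Y(k)$ with $\nabla_rb\in U$.

The prolongation of a linear form $L=\sum\alpha_ix_i$ is the map $\sum E_n(\alpha_i)x_i$ on $\D_n(R)^d$.
Hence the $L^\partial$ are linear forms, and if a linear subvariety $W$ is defined by a set of linear forms $L$, then $\tau_nW$ is defined by the corresponding $L^\partial$.

\subsection{Subvarieties}
A \emph{$\underline\D$-subvariety} of a variety $X$ over $k$ is a sequence $\underline Z$ of closed subvarieties $Z_n\subseteq\tau_nX$ such that, for all $n$,
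$$\hat\pi(Z_{n+1})\subseteq Z_n\qquad\text{and}\qquad\hat\Delta_{(n,1)}(Z_{n+1})\subseteq\tau_1Z_n.$$
Its set of points is $\underline Z(k):=\{b\in X(k):\nabla_nb\in Z_n(k)\text{ for all }n\}$.
It is \emph{irreducible} if all the $Z_n$ are, and \emph{dominant} or \emph{separable} if all the projections $Z_{n+1}\to Z_n$ are.
The field $(k,E)$ is \emph{rich} if $\nabla_n\big(\underline Z(k)\big)$ is Zariski-dense in $Z_n$ for every $n$ and every irreducible dominant $\underline\D$-subvariety $\underline Z$ of every variety over $k$.

\subsection{Jets and interpolation}
For a scheme $Y$ over a ring $B$, one sets $\jet^mY:=\spec\sym(\mathcal I/\mathcal I^{m+1})$, where $\mathcal I$ is the ideal of the diagonal.
This construction commutes with base change, and a $B$-point of $\jet^mY$ is a $B$-point of $Y$, with ideal $I$ say, together with a $B$-linear map $I/I^{m+1}\to B$; see~\cite[\S16.4]{EGA}.
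We call this a \emph{jet} at the given point.
Morphisms act on jets by composition with the pull-back of functions.
In particular, when $B=k$, a jet at $b\in Y(k)$ is a linear functional on $\m_{Y,b}/\m_{Y,b}^{m+1}$, and the jets of a closed subscheme through $b$ are those that annihilate its ideal.

Now let $Y$ be locally of finite type over $k$, put $B=\D_n(k)$, and let a superscript $E$ denote base change along $E_n:k\to B$.
By the definition of $\tau_n$, morphisms $S\to\tau_nY$ over $k$ correspond to morphisms $S\times_kB\to Y^E$ over $B$.
Let $\rho:\tau_nY\times_kB\to Y^E$ correspond to the identity.
The \emph{interpolating map}
$$\phi:\jet^m\tau_nY\to\tau_n\jet^mY$$
is the morphism corresponding to $\jet^m(\rho):(\jet^m\tau_nY)\times_kB\to(\jet^mY)^E$.

\begin{lemma}
\label{interp}
Suppose $b\in Y(k)$, and $g_1,\dots,g_d\in\m_{Y,b}$ form a basis modulo $\m_{Y,b}^{m+1}$.
Let $\lambda\in\jet^m(Y)_b(k)$ and $\mu\in\jet^m(\tau_nY)_{\nabla_nb}(k)$.
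If $\mu(g_i^\partial)=\partial\big(\lambda(g_i)\big)$ for all $i\leq d$ and $\partial\in\Theta_n$, then $\phi(\mu)=\nabla_n\lambda$.
\end{lemma}

\begin{proof}
View both sides as $B$-points of $\jet^m(Y^E)$.
Then $\nabla_n\lambda$ is $\lambda^E$, the jet at $b^E$ sending $g_i^E$ to $E_n\big(\lambda(g_i)\big)$, while $\phi(\mu)$ is the image of $\mu\otimes\id_B$ under $\jet^m(\rho)$.
By the definitions of $\nabla_nb$ and $g_i^\partial$, the morphism $\rho$ takes $\nabla_nb\times_kB$ to $b^E$ and pulls $g_i^E$ back to $\sum_\partial g_i^\partial\otimes e_\partial$.
So $\phi(\mu)$ is a jet at $b^E$ sending $g_i^E$ to $\sum_\partial\mu(g_i^\partial)e_\partial=E_n\big(\lambda(g_i)\big)$.
The two jets thus agree on a $B$-basis.
\end{proof}

\begin{definition}[Hasse-Schmidt jets]
\label{defjet}
Suppose $\underline Z$ is a $\underline\D$-subvariety of $X$, $a\in\underline Z(k)$, $r\geq0$ and $m\geq1$.
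Put $Y=\tau_rX$, and let $\nabla_r\underline Z$ be the sequence of images
$$Z_{r,n}:=\hat\Delta_{(r,n)}(Z_{r+n})\subseteq\tau_nY.$$
Let $T_n\subseteq\tau_n\jet^mY$ be the scheme-theoretic image of $\jet^mZ_{r,n}$ under $\phi$.
We set
$$J^m_r(\underline Z,a):=\big\{\lambda\in\jet^m(Y)_{\nabla_ra}(k):\nabla_n\lambda\in T_n(k)\text{ for all }n\big\}.$$
This is the set denoted by $\jet^m_{\underline\D}(\nabla_r\underline Z)_{\nabla_r(a)}(k)$ in~\cite{MS}.
\end{definition}

Note that $T_0=\jet^mZ_r$, so every element of $J^m_r(\underline Z,a)$ annihilates the ideal of $Z_r$.

\section{Hasse-Schmidt local rings}
\label{sec-local}

\noindent
In this section $(k,E)$ is rich, $\underline Z$ is an irreducible dominant $\underline\D$-subvariety of a variety $X$, and $a\in\underline Z(k)$.

The sets $\{b\in\underline Z(k):\nabla_Nb\in U\}$, for $N\geq0$ and $U\subseteq Z_N$ Zariski-open, form a basis for a topology on $\underline Z(k)$.
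The rule $g\mapsto g\circ\nabla_n$ maps $\cO_{Z_n,\nabla_na}$ into the $k$-algebra of germs at $a$ of functions $\underline Z(k)\to k$.
This map is injective.
Indeed, if $g\circ\nabla_n$ vanishes near $a$, then for some $N\geq n$ and some nonempty open $U\subseteq Z_N$ the pull-back of $g$ to $U$ vanishes on $U\cap\nabla_N\big(\underline Z(k)\big)$.
By richness this pull-back is zero, and so $g=0$ because $Z_N\to Z_n$ is a dominant morphism of integral schemes.

Let $\cO_n$ be the image of $\cO_{Z_n,\nabla_na}$, and $\m_n$ its maximal ideal.
As $\hat\pi\circ\nabla_{n+1}=\nabla_n$, we have $\cO_n\subseteq\cO_{n+1}$.
The \emph{local ring of $\underline Z$ at $a$} is $\cO:=\bigcup_n\cO_n$.
Its maximal ideal $\m$ consists of the elements vanishing at $a$, and $\m^s=\bigcup_n\m_n^s$ for all $s\geq1$.

\begin{lemma}
\label{krull}
If $Z_{n+1}\to Z_n$ is smooth at $\nabla_{n+1}a$ for all $n$, then $\bigcap_s\m^s=0$.
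\end{lemma}

\begin{proof}
Let $n\geq r$ and $s\geq1$.
Points of a smooth scheme lift along surjections of rings with nilpotent kernel~\cite[\S2.2, Proposition~6]{BLR}.
As $Z_n$ is smooth over $Z_r$ at $\nabla_na$, the residue map $\cO_n\to k$ therefore lifts to an $\cO_r$-algebra homomorphism $\cO_n\to\cO_r/\m_r^s$.
The lift is local, so it annihilates $\m_n^s$, whence $\m_n^s\cap\cO_r=\m_r^s$.
Taking the union over $n$ gives $\m^s\cap\cO_r=\m_r^s$.
Finally, $\bigcap_s\m_r^s=0$ for each $r$ by Krull's intersection theorem for noetherian local rings~\cite[Theorem~8.10]{Mat}.
\end{proof}

The operators act on germs through their values: $\partial f:=\partial\circ f$.

\begin{lemma}
\label{stable}
For all $n\geq0$, $\partial\in\Theta_n$ and $s\geq1$, we have $\partial(\m^s)\subseteq\m^s$.
\end{lemma}

\begin{proof}
Any $f\in\m$ is of the form $g\circ\nabla_r$, with $g$ regular near $\nabla_ra$ on some $\tau_rX$.
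By~(\ref{chain}) we have $\partial f\in\cO_{r+n}$, and $\partial f$ vanishes at $a$ since $\partial(0)=0$.
This is the case $s=1$.
The general case follows by induction from additivity and the product rule, which hold for germs because they hold in $k$.
\end{proof}

For a tuple $f=(f_1,\dots,f_d)$ from $\m$, the germ $\nabla_nf:=\nabla_n\circ f=(\partial f_i)_{\partial,i}$ is thus again a tuple from $\m$.
Let $\Gamma:=\Hom_k(\m/\m^{m+1},k)$.
We apply elements of $\Gamma$ to tuples from $\m$ entry by entry; this commutes with applying any matrix over $k$.

\begin{proposition}
\label{linear}
Suppose $f=(f_1,\dots,f_d)$ is a tuple from $\m$ with $f_1\notin\m^{m+1}$.
Then there is $c\in k^d$ with $c_1\neq0$ such that, for each $n$, $\nabla_nc=\gamma_n(\nabla_nf)$ for some $\gamma_n\in\Gamma$.
\end{proposition}

\begin{proof}
Let $W_n\subseteq\tau_n\Aff^d$ be the linear subvariety given by the vector space
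$$W_n(k)=\{\gamma(\nabla_nf):\gamma\in\Gamma\}.$$
Since $\hat\pi$ is linear and takes $\nabla_{n+1}f$ to $\nabla_nf$, it maps $W_{n+1}$ onto $W_n$.

A linear form $L$ vanishes on $W_n$ if and only if every $\gamma\in\Gamma$ annihilates $L(\nabla_nf)$, that is, if and only if $L(\nabla_nf)\in\m^{m+1}$.
For such an $L$ and any $\partial\in\Theta_1$, identity~(\ref{chain}) at the values of $f$, together with Lemma~\ref{stable}, gives
$$\big(L^\partial\circ\hat\Delta_{(n,1)}\big)(\nabla_{n+1}f)=\partial\big(L(\nabla_nf)\big)\in\m^{m+1}.$$
So the linear form $L^\partial\circ\hat\Delta_{(n,1)}$ vanishes on $W_{n+1}$.
As the $L^\partial$ define $\tau_1W_n$, this says that $\hat\Delta_{(n,1)}(W_{n+1})\subseteq\tau_1W_n$.

Hence $\underline W=(W_n)$ is an irreducible dominant $\underline\D$-subvariety of $\Aff^d$.
The first co-ordinate does not vanish identically on $W_0$, because $f_1\notin\m^{m+1}$.
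By richness there is $c\in\underline W(k)$ with $c_1\neq0$.
\end{proof}

\section{Main results}
\label{sec-main}

\begin{theorem}
\label{main}
Suppose
\begin{itemize}
\item
$(k,E)$ is a rich iterative $\underline\D$-field and $X$ is a variety over $k$,
\item
$\underline Z$ and $\underline Z'$ are $\underline\D$-subvarieties of $X$, with $\underline Z$ irreducible and dominant,
\item
$a\in\underline Z(k)\cap\underline Z'(k)$, and $\bigcap_s\m^s=0$ in the local ring of $\underline Z$ at $a$.
\end{itemize}
Let $r\geq0$.
If $J^m_r(\underline Z,a)\subseteq J^m_r(\underline Z',a)$ for all $m\geq1$, then $Z_r\subseteq Z'_r$.
\end{theorem}

\begin{proof}
Put $Y=\tau_rX$ and $b=\nabla_ra$, and suppose that $Z_r\not\subseteq Z_r'$.
As $Z_r$ is integral, no neighbourhood of $b$ in $Z_r$ lies in $Z'_r$.
So some $g_1\in\m_{Y,b}$ in the ideal of $Z'_r$ has nonzero image $g_1\circ\nabla_r$ in $\cO_r$.
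Choose $m\geq1$ with $g_1\circ\nabla_r\notin\m^{m+1}$.
Then $g_1\notin\m_{Y,b}^{m+1}$, so we can extend $g_1$ to a basis $g_1,\dots,g_d$ of $\m_{Y,b}$ modulo $\m_{Y,b}^{m+1}$.
Apply Proposition~\ref{linear} to the germs $f_i:=g_i\circ\nabla_r$ to obtain $c$ and $(\gamma_n)$, and let $\lambda$ be the jet of $Y$ at $b$ given by $\lambda(g_i)=c_i$.
Since $\lambda(g_1)\neq0$, we have $\lambda\notin J^m_r(\underline Z',a)$.

It remains to see that $\lambda\in J^m_r(\underline Z,a)$.
Fix $n$.
Pulling back functions along $\hat\Delta_{(r,n)}\circ\nabla_{r+n}$ is a local $k$-algebra homomorphism $\cO_{Z_{r,n},\nabla_nb}\to\cO$.
Composing it with $\gamma_n$ gives a jet $\mu$ of $Z_{r,n}$ at $\nabla_nb$.
By~(\ref{chain}) the pull-back of $g_i^\partial$ is $\partial f_i$, so
$$\mu(g_i^\partial)=\gamma_n(\partial f_i)=\partial(c_i)=\partial\big(\lambda(g_i)\big)$$
for all $i\leq d$ and $\partial\in\Theta_n$.
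By Lemma~\ref{interp}, $\nabla_n\lambda=\phi(\mu)\in T_n(k)$, as required.
\end{proof}

According to~\cite[Definition~4.5]{MS}, a point $a\in\underline Z(k)$ is in the \emph{good locus} if
\begin{itemize}
\item[(i)]
$X$ is smooth at $a$,
\item[(ii)]
each $Z_{n+1}\to Z_n$ is smooth at $\nabla_{n+1}a$, and
\item[(iii)]
$\phi$ maps each $\jet^m(Z_n)_{\nabla_na}$ onto the fibre over $\nabla_na$ of the scheme-theoretic image of $\jet^mZ_n$.
\end{itemize}

\begin{corollary}[Theorem~4.8 of Moosa and Scanlon]
\label{ms}
Let $\underline Z$ and $\underline Z'$ be irreducible, dominant and separable $\underline\D$-subvarieties of a variety $X$ over a rich iterative $\underline\D$-field $(k,E)$, and let $a$ lie in the good locus of each.
Then $\underline Z=\underline Z'$ as soon as
$$\jet^m_{\underline\D}(\nabla_r\underline Z)_{\nabla_r(a)}(k)=\jet^m_{\underline\D}(\nabla_r\underline Z')_{\nabla_r(a)}(k)\quad\text{for all $m\geq1$ and $r\geq0$.}$$
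\end{corollary}

\begin{proof}
By~(ii) and Lemma~\ref{krull}, Theorem~\ref{main} applies to $\underline Z$ and $\underline Z'$ in either order.
So $Z_r=Z'_r$ for all $r$.
\end{proof}

\section{Appendix: Two examples}

Conditions (i) and (iii) were not used above.
We show here that Corollary~\ref{ms} fails if (ii) is omitted, and that Theorem~\ref{main} nevertheless covers some points at which (ii) fails.

Both examples use the system for fields with an automorphism $\sigma$.
Here $\D_n(R)$ is the product ring $R^{2n+1}$, $E_n(c)=(\sigma^jc)_{|j|\leq n}$, and $\Delta_{(r,n)}$ sends $(x_i)$ to $(x_{i+j})_{|i|\leq r,|j|\leq n}$.
Every such field has a rich extension~\cite[3.15 and 5.1]{MS}, and we take $(k,\sigma)$ rich and of characteristic zero.
For an affine space $Y$ we have $\tau_nY=Y^{2n+1}$, with projections $p_{-n},\dots,p_n$ to $Y$.
Over the $j$th point of $\spec\D_n(k)$ the morphism $\rho$ is $p_j$, so that $\phi=\big(\jet^m(p_j)\big)_{|j|\leq n}$.

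\begin{example}[The equation $\sigma(x)=x^2$]
Let $X=\Aff^1$ and $a=0$, and define $Z_n\subseteq\Aff^{2n+1}$ by $x_{i+1}=x_i^2$ for $-n\leq i<n$.
The co-ordinate $x_{-n}$ identifies $Z_n$ with $\Aff^1$, and $Z_{n+1}\to Z_n$ becomes the squaring map.
So $\underline Z$ is an irreducible, dominant and separable $\underline\D$-subvariety.
The same is true of $\underline Z'$, where $Z'_n=\{0\}$, and $a$ is in the good locus of $\underline Z'$.
For $\underline Z$, condition~(i) is clear.
Condition~(iii) holds as well: the restriction of $\phi$ to $\jet^mZ_n$ is a closed immersion, since its component $\jet^m(p_{-n})$ is an isomorphism.

We claim that $J^m_r(\underline Z,a)=\{0\}=J^m_r(\underline Z',a)$ for all $m$ and $r$, although $\underline Z\neq\underline Z'$.
Only the first equality needs proof.
Choose $n$ with $2^n>m$, and let $F$ be the endomorphism of $Y=\Aff^{2r+1}$ that raises every co-ordinate to the power $2^n$.
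On $Z_{r,n}$ we have $p_0=F\circ p_{-n}$.
Hence $T_n$ is contained in the closed subscheme of $(\jet^mY)^{2n+1}$ defined by $\lambda_0=\jet^m(F)(\lambda_{-n})$.
Any $\lambda\in J^m_r(\underline Z,a)$ therefore equals $\jet^m(F)(\sigma^{-n}\lambda)$.
This is zero, because $\sigma^{-n}\lambda$ is a jet at the origin and $F$ pulls $\m_{Y,0}$ back into $\m_{Y,0}^{m+1}$.
\end{example}

\begin{example}[A singular cone]
Let $X=\Aff^2$ and $a=0$, and let $Z_n\subseteq(\Aff^2)^{2n+1}$ be the variety of $2\times(2n+1)$ matrices of rank at most one.
This is an irreducible dominant $\underline\D$-subvariety.
Condition~(ii) fails, as $Z_0=\Aff^2$ is smooth while $Z_1$ is singular at the origin.
However, adding zero columns gives a section of $Z_n\to Z_r$ through the origin, and so a local retraction $\cO_n\to\cO_r$.
It follows that $\m_n^s\cap\cO_r=\m_r^s$, and hence, as in Lemma~\ref{krull}, that $\bigcap_s\m^s=0$.
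Thus Theorem~\ref{main} applies at $a$.
\end{example}

\end{document}
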